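\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Gpl}{\Gamma_{pl}}
\newcommand{\Dpl}{\Delta_{pl}}
\newcommand{\Dnu}{\partial_\nu}
\newcommand{\Z}{\mathcal Z}
\newcommand{\D}{\mathbb D}
\newcommand{\dd}{\mathbf d}
\newcommand{\mm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\step}[2]{\medskip\noindent{\bf\underline{Step #1} #2:}\ }

\title{Global Solutions of a Nonlinear Acoustics -- Structure Interaction Model with Dissipation Only in the Wall}
\author{Claude}
\date{Autonomous unpublished manuscript}
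\begin{document}
\maketitle

\begin{abstract}
We study the Westervelt equation in a bounded Lipschitz cavity, coupled to a damped plate and subject to mixed boundary conditions, when the sound diffusivity $b$ is small or zero. If the cavity is polynomially observable from the dissipative part of its wall, we prove global existence and decay for small data, uniformly in $0\le b\le1$, and an inviscid limit of order $b$ that is uniform in time. This covers almost every rectangular room with one arbitrarily small damped panel. We then drop all conditions on the rays. In every $C^{1,1}$ cavity with such a panel, a band-limited pulse of amplitude $\eps$ generates an inviscid solution that stays regular up to time $\exp(c\eps^{-1/N})$, and a global viscous solution as soon as $\eps\le c|\log b|^{-N}$. In every Lipschitz cavity an amplitude $b^{o(1)}$ is admissible.
\end{abstract}

\section{Introduction}

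Intense sound steepens as it travels, and inside a cavity it cannot spread out. We ask whether losses in the wall are enough to keep it regular when the medium itself has little or no diffusivity, as is typical in ultrasonics.

For a fixed sound diffusivity $b>0$, the Westervelt equation \cite{W} has global small solutions; see, e.g., \cite{KL,MW} and the recent work \cite{BW}. These results rest on parabolic effects, and their smallness conditions depend on $b$. For $b=0$ and $b\to0$ there are results on bounded time intervals, in smooth domains with Dirichlet conditions \cite{DGS,KN}. Without any dissipation nothing global can be expected: plane waves of small amplitude $\eps$ in a rigid duct form singularities, on the time scale $1/\eps$ \cite{Lax,KM}.

Boundary feedback can prevent this when it makes the linearized equation exponentially stable \cite{GL,Yao}. A damped elastic wall is much weaker, since the linear wave--plate system is not uniformly stable \cite{ALR}. Polynomial rates for such systems are known under geometric assumptions, see, e.g., \cite{AG}. In general geometries even an absorbing boundary patch gives only logarithmic decay \cite{LR,CR}. For semilinear waves with weak decay we refer to \cite{JL}.

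We consider the Westervelt--plate model of Kaltenbacher and Tuffaha \cite{KT}, who proved small data global well-posedness for fixed $b>0$. They regard the strong acoustic damping as essential even locally in time, because mixed boundary conditions limit the spatial regularity, and they describe the limit $b\to0$ as apparently hopeless.

Our first main result is that the model is globally well-posed for small data even when $b=0$, provided the cavity is polynomially observable from the dissipative part of the wall (Theorem~\ref{th:poly} and Corollary~\ref{cor:ivp}). The estimates are uniform in $b$, and the inviscid limit holds at rate $b$ for all times. The hypothesis is satisfied by every Lipschitz cavity whose whole wall is elastic or absorbing, by every cylinder with an elastic lid, and by almost every rectangular room with an arbitrarily small elastic or absorbing panel.

Our second main result, Theorem~\ref{th:any}, allows stably trapped rays that never meet the panel. Although the linear decay may then be only logarithmic, in every $C^{1,1}$ cavity a band-limited pulse of amplitude $\eps$ produces a solution with
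\[
\text{lifespan}\ge\exp(c\,\eps^{-1/N})\ \text{ if } b=0,\qquad
\text{lifespan}=\infty\ \text{ if } \eps\le c\,|\log b|^{-N}.
\]
A weaker form holds in every Lipschitz cavity. We know of no earlier result of either kind for this model, and of no such lifespan bound for a quasilinear wave equation with logarithmic linear decay.

The proofs differentiate in time only, so they need no $H^2$ regularity. We combine a bounded high norm with a decaying low norm, as in \cite{KP,GT}. With a resolvent of exponential growth, no fixed number of derivatives is enough for this. We therefore use about $|\log b|$ derivatives, with weights of Denjoy--Carleman type that spend a fixed amount of time analyticity on each octave of frequencies. Only about $\log|\log b|$ octaves lie below the frequency at which viscosity takes over, and this gives the logarithmic threshold. Trading analyticity for decay is familiar from Landau damping \cite{MV}.

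Section~\ref{sec:model} states the model and the observability bounds. Section~\ref{sec:lin} treats the linearization and Section~\ref{sec:nl} the nonlinear system. Section~\ref{sec:out} lists open questions, and the appendix proves the observability bounds.

\subsection{Notation}
The norm and inner product of $L^2(\Omega)$ are $\|\cdot\|$ and $(\cdot,\cdot)$. A set used as a subscript indicates $L^2$ over that set, and $\|\cdot\|_\infty$ is the norm of $L^\infty(\Omega)$. We write $\partial=\partial_t$, $\jp t=(1+t^2)^{1/2}$ and $t_-=\min\{t,0\}$. The Fourier transform $\mathcal Fu=\hat u$ is taken in time. An integer $r\ge1$ fixes the decay rate. Unless stated otherwise, constants $C,c>0$ depend only on $r$, the cavity and the coefficients $k,\kappa,\delta,\beta,\gamma$. They never depend on $b$ or on the time horizon.

\section{Model}\label{sec:model}

Let $\Omega\subset\R^3$ be a bounded connected Lipschitz domain. Up to a null set, $\partial\Omega$ is the disjoint union of an elastic part $\Gpl$, an absorbing part $\Gamma_a$, a rigid part $\Gamma_N$ and a sound-soft part $\Gamma_D$. Each is a finite, possibly empty, union of disjoint relatively open pieces with Lipschitz edges. We put $\Gamma=\Gpl\cup\Gamma_a\cup\Gamma_N$ and assume that the dissipative part
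\[
\Gamma_0=\Gpl\cup\Gamma_a
\]
is not empty. As in \cite{KT}, the plate is hinged and the Dirichlet Laplace--Beltrami operator $-\Dpl$ on $\Gpl$ is positive definite. Set
\[
A=\delta\Dpl^2,\qquad B=\beta(-\Dpl)^\gamma,\qquad L=1+b\,\partial_t,
\]
with $\delta,\beta>0$, $0\le\gamma\le2$ and $0\le b\le1$. After scaling the sound speed and the density to one, the pressure $p$ and the plate displacement $w$ satisfy
\begin{equation}\label{sys}
\begin{aligned}
(p-kp^2-f)_{tt}&=L\Delta p&&\text{in }\Omega,\\
\Dnu p&=g_{tt}-1_{\Gamma_a}p_t-1_{\Gpl}w_{tt}&&\text{on }\Gamma,\\
p&=0&&\text{on }\Gamma_D,\\
w_{tt}+Aw+Bw_t&=\kappa p+h&&\text{on }\Gpl,
\end{aligned}
\end{equation}
where $k\in\R$ and $\kappa>0$. For $f=0$ this is the model of \cite{KT} with zero Dirichlet datum. The Neumann and absorbing data are written as $g_{tt}$, so that $g$ plays the role of a transducer displacement. Decay of $f$ and $g$ means that no net volume is injected.

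Let $V=\{\phi\in H^1(\Omega):\phi=0\text{ on }\Gamma_D\}$. Let $\mathcal H\subset L^4(\Gamma)$ be the space of functions that are $H^{1/2}$ on each piece of $\Gamma$. We use the Hilbert spaces
\[
X=\{u\in V:\Delta u\in L^2(\Omega),\ \Dnu u\in\mathcal H\},\qquad \Z=X\times D(A),\qquad \D=L^2(\Omega)\times\mathcal H\times L^2(\Gpl).
\]
Here $X$ has the graph norm, and $\Dnu u$ is defined by Green's formula with test functions in $V$. The excitation $\dd=(f,g,h)$ is real and takes values in $\D$.

The cavity starts from rest in the remote past. Thus a \emph{solution on $(-\infty,T)$} is a real pair $U=(p,w)$ that satisfies \eqref{sys} and
\[
\jp t\,\partial^jU\in L^2(-\infty,T';\Z)\qquad\text{for } j\le4\text{ and all }T'<T.
\]
Initial value problems are reduced to this setting in Corollary~\ref{cor:ivp}.

The geometry enters through one scalar function. Let $\Delta_V$ be the Laplacian with form domain $V$, which has Neumann conditions on all of $\Gamma$. We call $\mm\ge1$ an \emph{observability bound} if
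\begin{equation}\label{obs}
\|u\|\le\mm(\omega)\bigl(\|(\Delta_V+\omega^2)u\|+\|u\|_{\Gamma_0}\bigr)\qquad\text{for all }u\in D(\Delta_V),\ \omega\in\R .
\end{equation}

\begin{Proposition}\label{prop:obs}
\begin{enumerate}
\item[(i)] There is always an $m\ge1$ such that $\mm(\omega)=\exp(C\jp\omega^m)$ is an observability bound.
\item[(ii)] If $\partial\Omega$ is $C^{1,1}$, one can take $m=1$ in (i).
\item[(iii)] There is a polynomial bound $\mm(\omega)=C\jp\omega^m$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\Gamma_N=\Gamma_D=\emptyset$;
\item[(b)] $\Gamma_D=\emptyset$, $\Omega=\Sigma\times(0,\ell)$ with $\Sigma\subset\R^2$ Lipschitz, and $\Gamma_0$ contains $\Sigma\times\{\ell\}$ up to a null set;
\item[(c)] $\Gamma_D=\emptyset$, $\Gamma_0$ is arbitrary, and $\Omega=\prod_{i=1}^3(0,\ell_i)$ with $(\ell_1,\ell_2,\ell_3)$ outside a fixed null set.
\end{enumerate}
\end{enumerate}
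\end{Proposition}

Bounds like (ii) are known for smooth domains \cite{LR,CR}. We need arbitrary partitions of the boundary, so the appendix gives a direct proof.

\section{Linearized Model}\label{sec:lin}

\subsection{Energy Estimate and some Auxiliary Results}

\begin{Lemma}\label{lem:inf}
$X$ embeds continuously into $L^\infty(\Omega)$.
\end{Lemma}
\begin{proof}
We use Stampacchia's truncation method \cite{St}. Let $u$ be real with $\|u\|_X\le1$. For $s\ge0$ put $u_s=(u-s)_+$ and $y(s)=|\{u>s\}|^{1/6}+|\{u>s\}\cap\partial\Omega|^{1/4}$. The embeddings of $H^1(\Omega)$ into $L^6(\Omega)$ and $L^4(\partial\Omega)$ give
\[
\|u_s\|_{H^1}^2\le(u-\Delta u,u_s)+(\Dnu u,u_s)_\Gamma\le Cy(s)^2\|u_s\|_{H^1}.
\]
Hence $(s'-s)y(s')\le Cy(s)^2$ for $s'>s$. Iteration shows that $y(s)=0$ for $s\ge C$. The same applies to $-u$.
\end{proof}

For $\frac12\le\alpha(t,x)\le\frac32$ we consider the linear system
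\begin{equation}\label{pot}
\alpha\psi_{tt}-L\Delta\psi=F,\qquad \Dnu\psi=-1_{\Gamma_a}\psi_t-1_{\Gpl}v_t,\qquad v_{tt}+Av+Bv_t=\kappa\psi_t,
\end{equation}
with the energy
\[
E=\tfrac12\Bigl(\|\sqrt\alpha\,\psi_t\|^2+\|\nabla L\psi\|^2+\kappa^{-1}\|Lv_t\|_{\Gpl}^2+\kappa^{-1}\|A^{1/2}Lv\|_{\Gpl}^2\Bigr).
\]
The inverse $L^{-1}$ is the identity if $b=0$, and otherwise the convolution with $b^{-1}e^{-t/b}1_{t>0}$. It is bounded, uniformly in $b$, in all the polynomially weighted norms used below.

\begin{Lemma}\label{lem:energy}
If $(\psi,v)\in H^2_{loc}(X)\times H^3_{loc}(D(A))$ solves \eqref{pot}, then
\begin{equation}\label{en}
E'\le2\|\alpha_t\|_\infty E+2\|F\|E^{1/2}+\|F\|^2 .
\end{equation}
Suppose also that $E(-\infty)=0$ and $\|F\|\le\mu(t)E^{1/2}+\varphi(t)$, where $\int(\|\alpha_t\|_\infty+\mu+\mu^2)\,dt\le C_0$. Then
\begin{equation}\label{en2}
E(t)^{1/2}\le C(C_0)\,\|\jp s\varphi\|_{L^2(-\infty,t)} .
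\end{equation}
\end{Lemma}
\begin{proof}
Test the wave equation with $L\psi_t$. Apply $L$ to the plate equation and test it with $\kappa^{-1}Lv_t$. In the sum the coupling terms cancel, and
\[
E'+b\|\sqrt\alpha\,\psi_{tt}\|^2+\|L\psi_t\|_{\Gamma_a}^2+\kappa^{-1}\|B^{1/2}Lv_t\|_{\Gpl}^2=\tfrac12(\alpha_t\psi_t,\psi_t)+(F,\psi_t+b\psi_{tt}).
\]
Young's inequality gives \eqref{en}. Gronwall's inequality gives \eqref{en2}, because the norm in \eqref{en2} controls $\varphi$ in $L^1\cap L^2$.
\end{proof}

\begin{Lemma}\label{lem:unique}
Two solutions $U_1,U_2$ of \eqref{sys} on $(-\infty,T)$ with the same data and the same $b$ coincide if $|2kp_1|\le\frac12$. This includes the case $k=0$.
\end{Lemma}
\begin{proof}
For later use we allow different diffusivities $b_1,b_2$. Let $(u,v)=U_1-U_2$ and $\psi=\int_{-\infty}^tu$. Integrating once in time, we find that $(\psi,v)$ solves \eqref{pot} with $b=b_1$ and
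\begin{equation}\label{diff}
\alpha=1-2kp_1,\qquad F=2k\,u\,\partial p_2+(b_1-b_2)\Delta p_2 .
\end{equation}
By Lemma~\ref{lem:inf}, $\|\partial p_i\|_\infty\in L^1\cap L^2(-\infty,T')$. If $b_1=b_2$, then \eqref{en2} gives $E=0$, and so $u=0$ and $v=0$.
\end{proof}

\subsection{The Time-Harmonic System}

\begin{Proposition}\label{prop:res}
There is a smooth family $R_b(\omega):\D\to\Z$, $\omega\in\R$, of solution operators for \eqref{sys} with $k=0$ and with $\partial_t$ replaced by $i\omega$. For some $m_0$ independent of $b$,
\[
\|\partial_\omega^lR_b(\omega)\|\le M_b(\omega):=C\bigl(\jp\omega\min\{\mm(\omega),1/b\}\bigr)^{m_0},\qquad 0\le l\le r+1 .
\]
\end{Proposition}
\begin{proof}
\step{1}{elimination of the plate}
For every eigenvalue $\mu$ of $-\Dpl$ we have $|\delta\mu^2-\omega^2+i\omega\beta\mu^\gamma|\ge c\max\{\mu^2\jp\omega^{-2},|\omega|\}$. Hence $S=(A-\omega^2+i\omega B)^{-1}$ has norm at most $C/|\omega|$ on $L^2(\Gpl)$. Since $\gamma\le2$, $S$ and its $\omega$-derivatives are polynomially bounded as maps $L^2(\Gpl)\to D(A)$.

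Put $L_\omega=1+ib\omega$ and $w=S(\kappa p+h)$. The system becomes
\begin{equation}\label{harm}
\fa(p,\phi)=-\omega^2\bigl[L_\omega^{-1}(f,\phi)+(g,\phi)_\Gamma-(Sh,\phi)_{\Gpl}\bigr]\qquad\text{for all }\phi\in V,
\end{equation}
where
\[
\fa(p,\phi)=(\nabla p,\nabla\phi)-\omega^2L_\omega^{-1}(p,\phi)+i\omega(p,\phi)_{\Gamma_a}-\kappa\omega^2(Sp,\phi)_{\Gpl}.
\]
This form is a compact perturbation of the $H^1$ inner product, so it is invertible whenever it is injective. For $\omega\ne0$,
\begin{equation}\label{diss}
\omega^{-1}\operatorname{Im}\fa(p,p)\ge c\,\fd^2,\qquad \fd^2:=b\omega^2|L_\omega|^{-2}\|p\|^2+\|p\|_{\Gamma_a}^2+\omega^2\|Sp\|_{\Gpl}^2 .
\end{equation}
If $\fa(p,\cdot)=0$, then $bp=0$, $p=0$ on $\Gamma_0$, and $(\Delta_V+\omega^2)p=0$. By \eqref{obs}, $p=0$. So $\fa$ is invertible for $\omega\neq0$.

\step{2}{the range $|\omega|\ge1$}
Let $\fa(p,\phi)=(f',\phi)+(g',\phi)_\Gamma$ and $\ell=\|f'\|+\|g'\|_\Gamma$. We use \eqref{diss}, the real part of $\fa(p,p)$, and $\|p\|_\Gamma^2\le C\|p\|\|p\|_{H^1}$ to get
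\begin{equation}\label{two}
\fd^2\le C\ell\|p\|_{H^1},\qquad \|p\|_{H^1}\le C(|\omega|\|p\|+\ell).
\end{equation}
If $b>0$, then $\|p\|^2\le2\fd^2/b$, and \eqref{two} gives $\|p\|_{H^1}\le C\omega^2\ell/b$.

To obtain a bound independent of $b$, write the equation as
\[
(\nabla p,\nabla\phi)-\omega^2(p,\phi)=(f'',\phi)+(g'',\phi)_\Gamma,
\]
with $f''=f'-\omega^2(1-L_\omega^{-1})p$ and $g''=g'-i\omega1_{\Gamma_a}p+\kappa\omega^21_{\Gpl}Sp$. Then $\|f''\|\le\ell+\omega^2\fd$ and $\|g''\|_\Gamma\le C(\ell+|\omega|\fd)$. Let $p''\in V$ solve $(p'',\phi)_{H^1}=(g'',\phi)_\Gamma$. Applying \eqref{obs} to $p-p''\in D(\Delta_V)$ yields
\[
\|p\|\le C\mm\,\bigl(\omega^2\ell+|\omega|^3\fd+\|p\|_{\Gpl}\bigr).
\]
Split $p|_{\Gpl}$ at a level $\mu\ge1$ in the spectrum of $-\Dpl$. The lower part has norm at most $C\mu^2\omega^2\|Sp\|_{\Gpl}\le C\mu^2|\omega|\fd$. The upper part has norm at most $C\mu^{-1/8}\|p\|_{H^1}$, because $H^{1/4}(\Gpl)=D((-\Dpl)^{1/8})$. With $\mu=(C'|\omega|\mm)^8$ and $C'$ large, the upper part is absorbed in \eqref{two}. Young's inequality then gives $\|p\|_{H^1}\le C(|\omega|\mm)^C\ell$.

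Each $\omega$-derivative of $\fa$ maps $V$, with polynomially bounded norm, into functionals of the form $(f',\cdot)+(g',\cdot)_\Gamma$. Differentiating \eqref{harm} therefore bounds the derivatives of $p$ in $V$. The equations express $Aw$, $\Delta p$ and $\Dnu p$ in terms of $p$ and the data, which gives the bounds in $\Z$.

\step{3}{the range $|\omega|\le1$}
If $\Gamma_D\ne\emptyset$, then $\fa$ is invertible at $\omega=0$ too. We conclude by continuity on the compact set of all $(\omega,b)\in[-1,1]\times[0,1]$.

If $\Gamma_D=\emptyset$, split the test functions into functions of mean zero and constants. Divide the equation for $\phi=1$ by $i\omega$ if $\Gamma_a\neq\emptyset$, and by $-\omega^2$ otherwise. Both sides remain smooth at $\omega=0$, and the problem is still Fredholm of index zero. An element of its kernel at $\omega=0$ is a constant $p$ with $p|\Gamma_a|=0$ in the first case and $p\,(|\Omega|+\kappa(A^{-1}1,1)_{\Gpl})=0$ in the second. So the kernel is trivial, and the same compactness argument applies.
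\end{proof}

\subsection{Weighted Estimates for the Linearized System}

Let $J\ge8$ be even and let $\sigma_1\ge\sigma_2\ge\dots\ge1$. We define
\[
a_j=\prod_{i=1}^j\frac{\sigma_i}i,\qquad a_j'=\prod_{i=1}^j\frac{\sigma_{2i}}i,\qquad Q=J\sigma_1,
\]
with $a_0=a_0'=1$. Constants $C$ are independent of $J$ and $(\sigma_i)$, and we keep track of powers of $Q$. Clearly $1/j!\le a_j'\le a_j\le\sigma_1^j/j!$ and $a_j\le(j+1)a_{j+1}$. Moreover,
\begin{equation}\label{key}
\binom{i+l}i a_{i+l}\le a_ia_l,\qquad \binom{i+l}i a'_{i+l}\le a'_ia'_l,\qquad \binom{i+l}i a_{i+l}\le a'_ia_l\quad\text{if }i\le l .
\end{equation}
The last inequality holds because $\sigma_{l+n}\le\sigma_{2n}$ for $n\le i\le l$. It says that the factor with fewer derivatives in a product only needs the smaller weights. Accordingly we put
\[
|p|_{hi}=\max_{j\le J}a_j\sup_{t\in\R}\jp{t_-}^{r+1}\|\partial^jp(t)\|,\qquad |U|_{lo}=\max_{i\le J/2}a_i'\,\|\jp t^r\partial^iU\|_{L^2(\Z)} .
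\]
The norm $|p|_{lo}$ is defined with $X$ in place of $\Z$. The gap between the two sets of weights has to pay for the resolvent. This is measured by
\[
K_b=\sup_{\omega}\frac{M_b(\omega)W_{lo}(\omega)}{W_{hi}(\omega)}\ge1,\qquad W_{lo}=\max_{i\le J/2}a_i'|\omega|^i,\qquad W_{hi}=\max_{j\le J-1}a_j|\omega|^j .
\]

Let $\bar U=(\bar p,\bar w)=\mathcal F^{-1}R_b\hat\dd$ be the linear response to the excitation. We measure its size by
\[
\eta=|\bar U|_{lo}+\max_{j\le J+1}a_j\sup_t\jp t^{r+1}\|\partial^j\bar p(t)\| .
\]
When $|\bar U|_{lo}<\infty$, $\bar U$ is a solution of \eqref{sys} on $\R$ with $k=0$.

\begin{Lemma}\label{lem:decay}
We have
\begin{equation}\label{eta}
\eta\le CQ^C\sum_{l\le r+1}\Bigl\|M_b(\omega)\max_{j\le J+2}(a_j|\omega|^j)\,\partial_\omega^l\hat\dd\Bigr\|_{L^2(\D)} .
\end{equation}
If $\dd=(f,0,0)$, then
\begin{equation}\label{decay}
|\bar U|_{lo}\le CQ^CK_b\,[f],\qquad [f]:=\max_{j\le J-1}a_j\|\jp t^r\partial^jf\|_{L^2(\R\times\Omega)} .
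\end{equation}
\end{Lemma}
\begin{proof}
By Plancherel's theorem, powers of $t$ become $\omega$-derivatives. We have $a_i'|\partial_\omega^l\omega^i|\le\sigma_1^lW_{lo}$, and the analogous bound for $a_j$. Proposition~\ref{prop:res} and the Leibniz rule therefore give
\[
|\bar U|_{lo}\le CQ^C\sum_{l\le r}\|M_bW_{lo}\,\partial_\omega^l\hat\dd\|_{L^2(\D)}.
\]
The second term of $\eta$ is treated in the same way, using one more time derivative and $H^1(\R)\subset L^\infty(\R)$. This proves \eqref{eta}. Commuting $\omega^j$ with $\partial_\omega^l$ and summing over $j$ gives $\|W_{hi}\partial_\omega^l\hat f\|_{L^2}\le CQ^C[f]$ for $l\le r$. This proves \eqref{decay}.
\end{proof}

The following weights will compensate an exponentially growing resolvent.

\begin{Lemma}\label{lem:weights}
Let $\tau\ge1$. Let $\sigma_i=\tau\log(eJ/i)$ for $i\le J$ and $\sigma_i=\tau$ for $i>J$. Then
\[
\frac{W_{hi}(\omega)}{W_{lo}(\omega)}\ge e^{-1}\exp\Bigl(\frac{\min\{\tau|\omega|,J\}}{35}\Bigr)\max\Bigl\{1,\frac{|\omega|}J\Bigr\}^{J/2-1}.
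\]
\end{Lemma}
\begin{proof}
Since $\sigma_i/i$ decreases,
\[
W_{hi}=\prod_{i\le J-1}\max\{1,|\omega|\sigma_i/i\},\qquad W_{lo}=\prod_{i\le J/2}\max\{1,|\omega|\sigma_{2i}/i\}.
\]
The factors of $W_{hi}$ with $i>J/2$ supply the last factor in the claim. For $i\le J/2$ the quotient of corresponding factors is at least $1$. Let $\Theta$ be the logarithm of the product of these quotients.

Let $n$ be the number of $i\le J/2$ with $|\omega|\sigma_{2i}\ge i$. If $n=0$, then $\tau|\omega|<1$ and we are done. Otherwise, for $n/2<i\le n$ the quotient equals $1+\tau\log2/\sigma_{2i}\ge1+\tau\log2/\sigma_n$. Hence
\[
\Theta\ge\frac{\log2}4\,\frac{\tau n}{\sigma_n}.
\]
If $n=J/2$, then $\sigma_n\le2\tau$ and $\Theta\ge J/35$. If $n<J/2$, then $|\omega|\sigma_{2n+2}<2n$ and $\sigma_n\le\sigma_{2n+2}+\tau\log4\le3\sigma_{2n+2}$. So $n/\sigma_n\ge|\omega|/6$ and $\Theta\ge\tau|\omega|/35$.
\end{proof}

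\section{Global and Long Time Well-posedness of the Nonlinear Model}\label{sec:nl}

Both theorems follow from one existence result. On a finite horizon it lets us use the resolvent of a slightly larger diffusivity $b_*$.

\begin{Proposition}\label{prop:main}
There is a constant $C_*$ with the following property. Let $0\le b\le b_*\le1$ and $T\in[1,\infty]$. Assume that either $b_*=b$ or $(b_*-b)T^{r+1/2}\le1$, that $K=K_{b_*}<\infty$, and that
\begin{equation}\label{small}
C_*Q^{C_*}K\,\eta\le1 .
\end{equation}
Then \eqref{sys} has a unique solution $U$ on $(-\infty,T)$. It satisfies $|2kp|\le\frac12$ and $|U|_{lo}\le C\eta$, where the norm is taken over $(-\infty,T)$.
\end{Proposition}

\begin{proof}
Uniqueness is Lemma~\ref{lem:unique}. For existence, fix $n\in\mathbb N$ and put $T_n=\min\{T,n\}$.

Convolve the indicator function of $[-n-Q,T_n+Q]$ with $J$ normalized indicator functions of $[-\sigma_1,\sigma_1]$. The resulting cutoff $\zeta$ equals $1$ on $[-n,T_n]$, is supported in $I_0=[-n-2Q,T_n+2Q]$, and satisfies $|\partial^j\zeta|\le\sigma_1^{-j}$ for $j\le J$.

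Let $I=(-\infty,T_n+2Q+1)$ and $\|p\|_*=|p|_{hi}+|p|_{lo}$, with the low norm taken over $I$. By \eqref{key}, $\|\zeta p\|_*\le e\|p\|_*$. Mollification in time with a kernel supported in $(-1/n,1/n)$ increases $\eta$, and the norm $\|\cdot\|_*$ of functions supported in $I_0$, by at most a fixed factor. In Steps 1--5, $\bar p$ denotes the mollified linear response.

\step{1}{a linear problem}
Let $q\in C_c^\infty(I;X)$ be real with $\|q\|_*\le c$. By Lemma~\ref{lem:inf}, for small $c$ the coefficient $\alpha=1-2kq$ satisfies $\frac12\le\alpha\le\frac32$ and $\int\|\alpha_t\|_\infty dt\le1$.

Let $Y=(1+\partial)^{-1}$ be the convolution with $e^{-t}1_{t>0}$, so that $\partial Y=1-Y$. We look for $(\psi,v)$, vanishing for $t\ll0$, that satisfies the last two equations of \eqref{pot} and
\begin{equation}\label{lin}
\psi_{tt}-L\Delta\psi=\partial f_q,\qquad f_q=kq^2+2kYG,\qquad G=q\,\partial(p-q),
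\end{equation}
where $u=\psi_t$ and $p=\bar p+u$. Then $(u,v)$ solves \eqref{sys} with $k=0$ and data $(f_q,0,0)$. The memory term vanishes when $q=p$. Its purpose is to avoid a loss of derivatives while keeping the source for $u$ a second time derivative, as a closed cavity requires.

Since $\partial f_q=2k(qp_t-YG)$, the pair $\partial^j(\psi,v)$ solves \eqref{pot} with right-hand side
\begin{equation}\label{Fj}
F_j=2k\Bigl(q\,\partial^{j+1}\bar p+\sum_{i=1}^j\binom ji\partial^iq\,\partial^{j+1-i}p-\partial^jYG\Bigr).
\end{equation}
We have $\partial^jYG=(1-Y)\partial^{j-1}G$ for $j\ge1$, and $Y(qu_t)=(1-Y)(qu)-Y(q_tu)$. So $\|F_j(t)\|$ is bounded by a constant, depending on $j$, $q$ and $\bar p$, times $1+\sum_{i\le j}\sup_{s\le t}\|\partial^iu(s)\|$.

Take Galerkin approximations in a basis of $V$ and in the eigenbasis of $A$. The multipliers of Lemma~\ref{lem:energy} are admissible for them. So \eqref{en} and Gronwall's inequality bound every time derivative on bounded intervals. The limit is a solution in $C^\infty(\R;V\times D(A^{1/2}))$, and the same estimate shows uniqueness.

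In fact $(\psi,v)\in C^\infty(\R;\Z)$. For $\psi$, apply $L^{-1}$ to the wave equation. For $v$, note that each eigenmode $y$ of $Av$ satisfies $y+\lambda y_t=z$ for some $\lambda>0$, where $z$ is the corresponding mode of $\kappa\psi_t-v_{tt}$. Hence $\|y\|_{L^2(-\infty,t)}\le\|z\|_{L^2(-\infty,t)}$, and likewise for the time derivatives.

To the right of $I$, the $F_j$ decay exponentially. Therefore $\|u\|_*<\infty$.

\step{2}{product estimates}
Let $\varrho=\jp t^r\jp{t_-}^{r+1}$. Suppose that $i,l\le J$ and $i+l\le J+1$, so that $\min\{i,l\}\le J/2$. Estimate the factor of lower order in weighted $L^2(I;L^\infty)$, and the other one in weighted $L^\infty(L^2)$. By the last inequality in \eqref{key},
\[
a_{i+l}\binom{i+l}i\|\varrho\,\partial^iq\,\partial^lp\|_{L^2(\R\times\Omega)}\le C\|q\|_*\|p\|_* .
\]
The same bound holds with $p$ replaced by $q$. The first term in \eqref{Fj} is controlled by $|q|_{lo}\,\eta$. Using $\binom ji\le\binom{j+1}i$ and $a_j\le(j+1)a_{j+1}$, we obtain
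\begin{equation}\label{prod}
\max_{j\le J}a_j\bigl(\|\varrho F_j\|_{L^2}+\|\varrho\,\partial^jf_q\|_{L^2}\bigr)\le CQ^C\Pi,\qquad \Pi:=\|q\|_*\bigl(\|q\|_*+\|u\|_*+\eta\bigr).
\end{equation}

\step{3}{the high norm}
Apply \eqref{en2} to $\partial^j(\psi,v)$. Since $\jp{t_-}\le\jp{s_-}$ for $s\le t$, we get $\jp{t_-}^{r+1}\|\partial^ju(t)\|\le C\|\varrho F_j\|_{L^2}$. Thus
\begin{equation}\label{hi}
|u|_{hi}\le CQ^C\Pi .
\end{equation}

\step{4}{the low norm}
Apply $(1+b_*\partial)L^{-1}$ to $(u-f_q)_{tt}=L\Delta u$. The boundary conditions and the plate equation do not contain $b$. Hence $(u,v)$ also solves the linear system with diffusivity $b_*$ and interior source $f_q-(b_*-b)L^{-1}\partial(u-f_q)$.

Let $\zeta_1$ equal $1$ on $I$, vanish for $t\ge T_n+4Q+1$, and obey the same derivative bounds as $\zeta$. Put
\[
\tilde f=f_q-(b_*-b)\,\zeta_1L^{-1}\partial(u-f_q).
\]
The norm of $\jp t^r\jp{t_-}^{-r-1}$ in $L^2(\operatorname{supp}\zeta_1)$ is at most $C(T_n+Q)^{r+1/2}$. By \eqref{prod}, \eqref{hi} and the assumption on $b_*$,
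\[
[\tilde f]\le CQ^C\bigl(\Pi+(b_*-b)(T_n+Q)^{r+1/2}|u|_{hi}\bigr)\le CQ^C\Pi .
\]
By Lemma~\ref{lem:unique} with $k=0$, the pair $(u,v)$ agrees on $I$ with $\mathcal F^{-1}R_{b_*}\mathcal F(\tilde f,0,0)$. Now \eqref{decay} and \eqref{hi} give
\begin{equation}\label{both}
|u|_{hi}+|(u,v)|_{lo}\le CQ^CK\,\|q\|_*\bigl(\|q\|_*+\|u\|_*+\eta\bigr).
\end{equation}

\step{5}{a fixed point}
Let $\mathcal W$ be the set of real functions $q_0$ supported in $I_0$ with $\|q_0\|_*\le C_1\eta$. It is convex, and it is compact in $L^2(\R\times\Omega)$ by the Aubin--Lions lemma. For $q_0\in\mathcal W$, let $q$ be its mollification, solve \eqref{lin}, and map $q_0$ to $\zeta p$.

Fix $C_1$ so that $e(\|\bar p\|_*+\eta)\le C_1\eta$. If $C_*$ is large, then \eqref{small} makes Step 1 applicable. It also lets us absorb $\|u\|_*$ in \eqref{both}, which yields
\begin{equation}\label{unif}
|u|_{hi}+|(u,v)|_{lo}\le\eta .
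\end{equation}
So $\mathcal W$ is mapped into itself.

The map is continuous. Indeed, along a convergent sequence in $\mathcal W$, the mollified coefficients converge in $C^1(L^2)$ and are bounded in $L^\infty$. By \eqref{unif} and the Aubin--Lions lemma, every subsequence of the solutions has a further subsequence that converges weakly in $H^4(I;\Z)$, with $u$ converging in $C^1_{loc}(L^2)$. The limit solves \eqref{lin} on $I$, and is therefore unique. Schauder's theorem gives a fixed point $q_0=\zeta p$.

\step{6}{the limit $n\to\infty$}
We index the objects belonging to this fixed point by $n$. By \eqref{unif}, a subsequence of $(u_n,v_n)$ converges weakly in $H^4_{loc}(-\infty,T;\Z)$ to some $(u,v)$ with $|(u,v)|_{lo}\le\eta$. Along it, $p_n$ and $q_n$ both converge in $C^1_{loc}(-\infty,T;L^2)$ to $p=\bar p+u$, where $\bar p$ is again the unmollified response.

The $q_n$ are uniformly bounded, so $G_n\to0$ locally in $L^2$. The $G_n$ are bounded in $L^2(\R\times\Omega)$ by Step 2, so also $YG_n\to0$ locally in $L^2$. Hence $f_{q_n}\to kp^2$, and $U=\bar U+(u,v)$ solves \eqref{sys}. The bound $|2kp|\le\frac12$ is inherited from the $q_n$.
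\end{proof}

\begin{Theorem}\label{th:poly}
Assume that there is a polynomial observability bound, for instance as in Proposition~\ref{prop:obs}(iii). For every $r\ge1$ there are $N\in\mathbb N$ and $\eps_0>0$ with the following property. If
\[
\eps:=\sum_{j\le N}\|\jp t^{r+1}\partial^j\dd\|_{L^2(\R;\D)}\le\eps_0,
\]
then for every $b\in[0,1]$, including $b=0$, the system \eqref{sys} has a unique solution $U^b=(p^b,w^b)$ on $\R$. It satisfies $|2kp^b|\le\frac12$ and
\begin{equation}\label{rate}
\sum_{j\le3}\|\partial^jU^b(t)\|_\Z\le C\eps\jp t^{-r}.
\end{equation}
The difference $(u,v)=U^b-U^0$ satisfies
\[
\sup_{t\in\R}\Bigl(\|u\|_{H^1}+\|u_t\|+\|\Dpl v\|_{\Gpl}+\|v_t\|_{\Gpl}\Bigr)\le C\,b\,\eps .
\]
\end{Theorem}
\begin{proof}
Take $\sigma_i=1$ for all $i$, and fix $J$ with $J/2-1\ge m_0(m+1)$. Then $K_b\le C$ uniformly in $b$. By \eqref{eta}, $\eta\le C\eps$ if $N\ge J+2+m_0(m+1)$. Proposition~\ref{prop:main} with $b_*=b$ and $T=\infty$ gives the solution and $|U^b|_{lo}\le C\eps$. This implies \eqref{rate}.

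Next apply \eqref{en2} to \eqref{diff} with $b_1=b$, $b_2=0$ and $\varphi=b\|\Delta p^0\|$. This bounds $\|u\|$, $\|Lv_t\|_{\Gpl}$ and $\|A^{1/2}Lv\|_{\Gpl}$ by $Cb\eps$. The pair $(u,v_t)$ solves \eqref{pot} with $\alpha=1-2kp^b$ and
\[
F=2k\,(p^b+p^0)_t\,u_t+2k\,u\,p^0_{tt}+b\Delta p^0_t .
\]
So \eqref{en2} applies with $\varphi=Cb\eps\|p^0_{tt}\|_\infty+b\|\Delta p_t^0\|$, and gives $\|u_t\|+\|\nabla Lu\|\le Cb\eps$. Finally, $L^{-1}$ is a contraction on bounded functions of $t$.
\end{proof}

We turn to the initial value problem with $\dd=0$. Coefficients $(p_j,w_j)\in\Z$, $0\le j\le N+1$, are called \emph{compatible} if the polynomial $(\tilde p,\tilde w)=\sum_j(p_j,w_j)t^j/j!$ satisfies \eqref{sys} up to an error $O(t^N)$ in $\D$. These are the usual compatibility conditions. For example, small $p_0,p_1\in C_c^\infty(\Omega)$ and $w_0=w_1=0$ generate compatible coefficients.

If $\Gamma_D=\emptyset$, put $\mathcal M=\int_\Omega(\tilde p-k\tilde p^2)+\int_{\Gpl}L\tilde w$ and require in addition that, at $t=0$,
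\begin{equation}\label{mass}
\mathcal M'+\int_{\Gamma_a}L\tilde p=0,\qquad\text{and also }\ \mathcal M=0\ \text{ if }\Gamma_a=\emptyset .
\end{equation}
The corresponding quantities for a solution are conserved, so \eqref{mass} is necessary for decay to zero.

\begin{Corollary}\label{cor:ivp}
Under the geometric assumption of Theorem~\ref{th:poly} there is $\eps_1>0$, independent of $b\in[0,1]$, with the following property. Let $(p_j,w_j)$ be compatible, let \eqref{mass} hold if $\Gamma_D=\emptyset$, and let $\eps:=\sum_j\|(p_j,w_j)\|_\Z\le\eps_1$. Then \eqref{sys} with $\dd=0$ has a unique solution $U\in H^4_{loc}([0,\infty);\Z)$ with $U(0)=(p_0,w_0)$ and $U_t(0)=(p_1,w_1)$. It satisfies \eqref{rate} for $t\ge0$.
\end{Corollary}
\begin{proof}
Find $\Phi_1,\Phi_0\in X$, of norm at most $C\eps$, with
\begin{align*}
\Delta\Phi_1&=p_1-2kp_0p_1-b\Delta p_0,&\Dnu\Phi_1&=-1_{\Gamma_a}p_0-1_{\Gpl}w_1,\\
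\Delta\Phi_0&=p_0-kp_0^2-b\Delta\Phi_1,&\Dnu\Phi_0&=-1_{\Gamma_a}\Phi_1-1_{\Gpl}w_0 .
\end{align*}
For $\Gamma_D\neq\emptyset$ this is always possible. For $\Gamma_D=\emptyset$, the first problem is solvable by the first condition in \eqref{mass}. The second is solvable by the second condition if $\Gamma_a=\emptyset$, and by adding a constant to $\Phi_1$ otherwise.

Let $\chi$ be smooth, equal to $1$ near $0$ and to $0$ for $t\le-1$. For $t\le0$ put
\[
\Phi=\chi\Bigl(\Phi_0+t\Phi_1+\int_0^t(t-s)\tilde p(s)\,ds\Bigr),\qquad p=\Phi_{tt},\qquad w=\chi\tilde w,
\]
and define
\[
f=p-kp^2-L\Delta\Phi,\qquad g=\Dnu\Phi+1_{\Gamma_a}\Phi_t+1_{\Gpl}w,\qquad h=w_{tt}+Aw+Bw_t-\kappa p .
\]
Then $(p,w)$ solves \eqref{sys} for $t<0$ with these data. By compatibility and the choice of $\Phi_0,\Phi_1$, the data are $O(t^N)$ at $t=0$. Their extension by zero to $t>0$ therefore has size at most $C\eps$ in the norm of Theorem~\ref{th:poly}. The resulting global solution equals $(p,w)$ for $t<0$ by Lemma~\ref{lem:unique}, so it has the required initial values. Uniqueness follows as in that lemma, with $\psi=\int_0^tu$.
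\end{proof}

The next theorem makes no assumption on the rays of $\Omega$, or on the size and position of $\Gamma_0$.

\begin{Theorem}\label{th:any}
Let $\dd=\eps\dd_0$ with $\eps>0$, where $\|\jp t^2\dd_0\|_{L^2(\R;\D)}\le1$ and $\hat\dd_0$ is supported in $[-\omega_0,\omega_0]$. There are $N,c,C>0$ and $\theta\in(0,1)$, depending only on the cavity, the coefficients other than $b$, and $\omega_0$, with the following property. For $T\ge3$ set
\[
\Psi(T)=\begin{cases}(\log T)^N&\text{if $\partial\Omega$ is }C^{1,1},\\ \exp\bigl(N(\log T)^\theta\bigr)&\text{if $\partial\Omega$ is only Lipschitz,}\end{cases}
\]
and assume $\eps\Psi(T)\le c$. Then:
\begin{enumerate}
\item[(i)] for every $b\in[0,1]$, the system \eqref{sys} has a unique solution on $(-\infty,T)$;
\item[(ii)] for $T^{-2}\le b\le1$, this solution exists on $\R$.
\end{enumerate}
On the respective interval, $|2kp|\le\frac12$ and $\sum_{j\le4}\|\jp t\partial^jU\|_{L^2(\Z)}\le C\eps\Psi(T)$.

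In particular, in a $C^{1,1}$ cavity and for small $\eps$, the inviscid solution exists at least until $t=\exp((c/\eps)^{1/N})$. For $0<b\le1/9$ the solution is global if $\eps\le c|\log b|^{-N}$.
\end{Theorem}
\begin{proof}
Take $r=1$, $\Lambda=\log T$ and $b_*=\max\{b,T^{-2}\}$. Then $(b_*-b)T^{3/2}\le1$, and $b_*=b$ in case (ii). Let $m$ be the exponent in Proposition~\ref{prop:obs}(i), with $m=1$ in the $C^{1,1}$ case. Since $\min\{|\omega|^m,\Lambda\}\le\Lambda^{1-1/m}|\omega|$,
\[
M_{b_*}(\omega)\le C\jp\omega^{m_0}\exp\bigl(C\min\{\Lambda^{1-1/m}|\omega|,\Lambda\}\bigr).
\]
Use the weights of Lemma~\ref{lem:weights} with $\tau=C_2\Lambda^{1-1/m}$ and an even $J\in[C_2\Lambda,C_2\Lambda+2]$. For a large fixed $C_2$, the lemma gives $K_{b_*}\le CJ^{m_0}$. Also
\[
\sigma_1\le C\Lambda^{1-1/m}(1+\log\Lambda),\qquad Q\le C\Lambda^3 .
\]
On $[-\omega_0,\omega_0]$ we have $a_j|\omega|^j\le e^{\sigma_1\omega_0}$, and $M_b$ is bounded independently of $b$. So \eqref{eta} gives $\eta\le C(\omega_0)Q^Ce^{\sigma_1\omega_0}\eps$. Altogether,
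\[
C_*Q^{C_*}K_{b_*}\eta\le C(\omega_0)\,\eps\,\Lambda^C\exp\bigl(C\omega_0\Lambda^{1-1/m}(1+\log\Lambda)\bigr)\le C(\omega_0)\,\eps\,\Psi(T)
\]
for large $N$ and any fixed $\theta\in(1-1/m,1)$. Proposition~\ref{prop:main} now applies, with horizon $T$ for (i) and horizon $\infty$ for (ii). For the last two statements take $T=\exp((c/\eps)^{1/N})$ and $T=b^{-1/2}$, respectively.
\end{proof}

\begin{Remark}[Gaussian tone bursts]
Let $\partial\Omega$ be $C^{1,1}$ and $\dd=\eps e^{-t^2/t_0^2}\cos(\omega_0t)\,\dd_1$ with $\dd_1\in\D$. Then \eqref{eta} gives $\eta\le C\eps Q^Ce^{C\sigma_1^2}$, with $C$ depending on the pulse. The same proof yields the assertions (i) and (ii) with $\Psi(T)=\exp(N(\log\log T)^2)$.
\end{Remark}

\section{Outlook}\label{sec:out}
We have not decided whether small inviscid solutions are global in cavities with stably trapped rays, and we do not claim that the bounds of Theorem~\ref{th:any} are sharp. Our weights lose a fixed amount of analyticity per octave, and for $b=0$ the sum of these losses diverges. Further progress seems to require information on resonances between trapped modes. Persistent time-periodic excitation is also left open, since the proof needs $\|p_t\|_\infty$ to be integrable in time. Finally, Theorem~\ref{th:poly} gives a control-to-state map on an infinite horizon, on a ball independent of $b$. This could serve as a basis for the control problems proposed in \cite{KT}.

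\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\begin{proof}[Proof of Proposition~\ref{prop:obs}]
Let $u\in D(\Delta_V)$ with $\|u\|=1$. Put $\lambda=\jp\omega$, $f=(\Delta_V+\omega^2)u$ and $\eps=\|f\|+\|u\|_{\Gamma_0}$. We need a lower bound for $\eps$, and may assume that $\lambda\eps$ is smaller than a fixed constant.

\step{1}{reduction to the homogeneous equation}
Testing with $u$ gives $\|\nabla u\|\le\lambda$. Let $s(x)=\operatorname{dist}(x,\partial\Omega)$ for $x\in\Omega$. The one-dimensional Sobolev inequality in Lipschitz charts gives $\|u\|^2_{\{s<2d\}}\le Cd\|u\|\|u\|_{H^1}$. So for $d=c_0/\lambda$ with $c_0$ small, $\|u\|_{\{s<2d\}}\le\frac14$.

Choose a ball $\mathcal B$ centered on $\Gamma_0$ with $\mathcal B\cap\partial\Omega\subset\Gamma_0$, and a ball $\mathcal B_0\subset\mathcal B\setminus\bar\Omega$. Put $\Omega'=\Omega\cup\mathcal B$ and extend $u$ by zero. With $\mathcal G(x)=-e^{i\omega|x|}/(4\pi|x|)$, define
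\[
z(x)=\int_\Omega\mathcal G(x-x')f(x')\,dx'+\int_{\Gamma_0}\partial_{\nu(x')}\mathcal G(x-x')\,u(x')\,dS(x').
\]
On bounded sets both kernels are at most $C\lambda|x-x'|^{-2}$. The function $|x-x'|^{-3/2}$ is integrable over $\partial\Omega$, and $|x-x'|^{-5/2}$ over $\Omega'$, in both cases uniformly. The Cauchy--Schwarz inequality therefore gives $\|z\|_{\Omega'}\le C\lambda\eps$.

Since $\Dnu u=0$ on $\Gamma_0$, Green's formula shows that $y=u-z$ solves $(\Delta+\omega^2)y=0$ in $\Omega'$. Moreover,
\begin{equation}\label{ybounds}
\|y\|_{\mathcal B_0}\le C\lambda\eps\le1,\qquad\|y\|_{\Omega'}\le2,\qquad\|y\|_{\{s\ge2d\}}\ge\max\{\tfrac12,\|y\|_{\{s<2d\}}\}.
\end{equation}

\step{2}{proof of (i)}
The function $y(x)e^{\omega x_4}$ is harmonic in four variables. The logarithms of its $L^2$ norms on concentric balls are convex in the logarithm of the radius. Using the radii $2\rho,4\rho,8\rho$, we get
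\[
\|y\|_{B(x,3\rho)}\le2e^{6|\omega|\rho}\|y\|_{B(x,2\rho)}^{1/2}\|y\|_{B(x,8\rho)}^{1/2}\qquad\text{if }B(x,8\rho)\subset\Omega'.
\]
Let $0<d'\le1$. By connectedness and the uniform cone property, each $x$ with $s(x)\ge d'$ is the center of the last ball in a chain with the following properties. The chain starts inside $\mathcal B_0$ and has $n\le C\log(2/d')$ members. It satisfies $B(x_{i+1},2\rho_{i+1})\subset B(x_i,3\rho_i)$, $B(x_i,8\rho_i)\subset\Omega'$ and $\rho_n\ge cd'$.

Iterate the three-ball inequality along the chain, and cover $\{s\ge d'\}$ by $Cd'^{-3}$ final balls. For some $m_1>0$ this gives
\begin{equation}\label{chain}
\|y\|_{\{s\ge d'\}}\le Cd'^{-3/2}e^{C\lambda}(C\lambda\eps)^{c\,d'^{m_1}} .
\end{equation}
With $d'=d$, \eqref{ybounds} yields $\eps\ge\exp(-C\lambda^{1+m_1})$.

\step{3}{an inequality on balls}
Fix $R>0$. Let $0<d\le R/4$, $l_0\ge2R|\omega|+1$ and $B(x,R)\subset\Omega$. We claim that, with $C$ depending on $R$,
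\begin{equation}\label{ball}
\|y\|_{B(x,R-d)}^2\le e^{-l_0d/R}\|y\|_{B(x,R)}^2+e^{Cl_0}\|y\|_{B(x,R/2)}^2 .
\end{equation}
By orthogonality it suffices to treat one spherical harmonic of degree $l$. The squared norms are then multiples of $\int\xi^2\,d\rho$, where
\[
\xi''=\bigl(l(l+1)\rho^{-2}-\omega^2\bigr)\xi,\qquad \xi\sim\rho^{l+1}\text{ as }\rho\to0 .
\]

Let $l\ge l_0$. The function $\mathcal N=\rho\xi'/\xi$ starts at $l+1$ and satisfies $\rho\mathcal N'=\mathcal N-\mathcal N^2+l(l+1)-\omega^2\rho^2$. The right-hand side is positive when $\mathcal N=l/2$, so $\mathcal N>l/2$ on $(0,R]$. Hence $\xi(\vartheta\rho)\le\vartheta^{l/2}\xi(\rho)$ for $\vartheta=1-d/R$. This gives the first term of \eqref{ball}.

Let $l<l_0$. On $[R/4,R]$ we have $|\xi''|\le Cl_0^2|\xi|$, so $\xi'^2+l_0^2\xi^2$ varies by at most a factor $e^{Cl_0}$. By interpolation, its integral over $[R/4,R/2]$ is at most $Cl_0^2\int_{R/4}^{R/2}\xi^2$. This gives the second term.

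\step{4}{proof of (ii)}
Choose $R\le1$ so that $\Omega$ has interior and exterior tangent balls of radius $2R$ at every boundary point. We may assume $c_0\le R/4$. Let $\mathcal K=\{s\ge R\}$ and
\[
H(\rho)=\int_{\mathcal K}\|y\|^2_{B(x,\rho)}\,dx=\int_\Omega|y|^2\,\varpi_\rho\,dx,\qquad \varpi_\rho(x)=|\mathcal K\cap B(x,\rho)| .
\]
We claim that $\varpi_R\le Cs^2$ in $\Omega$, and that $\varpi_{R-d}\ge cs^2$ where $s\ge2d$.

Both claims are clear for $s\ge2R$. For $s(x)<2R$, consider the tangent balls at the boundary point nearest to $x$. The ball of radius $R$ concentric with the interior one lies in $\mathcal K$. It meets $B(x,R-d)$ in a lens of thickness $s-d\ge s/2$, whose volume is at least $cs^2$.

The set $\mathcal K$ avoids the ball of radius $3R$ concentric with the exterior one. So if $x+\rho e\in\mathcal K$, with $\rho<R$, $|e|=1$, and $e$ at angle $\vartheta$ to the inner normal, then
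\[
(2R+s+\rho)^2-2\rho(2R+s)(1-\cos\vartheta)\ge9R^2 .
\]
For $s\le R/2$ this forces $\rho\ge R-s$ and $1-\cos\vartheta\le Cs$. These points fill a volume at most $Cs^2$. For $s>R/2$ the upper bound is trivial. The claims follow.

By the last inequality in \eqref{ybounds}, we now have
\[
H(R)\le C\int_{\{s\ge2d\}}s^2|y|^2\le C_3H(R-d),\qquad H(R-d)\ge cd^2 .
\]
Integrate \eqref{ball} over $\mathcal K$ with $l_0=C_4\lambda$, where $C_4$ is so large that $C_3e^{-l_0d/R}\le\frac12$. This is possible because $\lambda d=c_0$. We obtain
\[
cd^2\le2e^{C\lambda}H(R/2)\le Ce^{C\lambda}\|y\|_{\{s\ge R/2\}}^2 .
\]
Now \eqref{chain} with the fixed value $d'=R/2$ gives $\eps\ge e^{-C\lambda}$.

\step{5}{proof of (iii)}
(a) Here $(\Delta+\omega^2)u=(\Delta+\omega^2)z$ in all of $\R^3$, and $z$ is the convolution of $\mathcal G$ with this distribution. Since $u$ has compact support, $u=z$. So $1\le C\lambda\eps$.

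(b) Expand $u$ in the Neumann eigenfunctions of $\Sigma$, with eigenvalues $\mu_n$. The coefficients satisfy $u_n''+(\omega^2-\mu_n)u_n=f_n$ and $u_n'(0)=u_n'(\ell)=0$. If $\omega^2-\mu_n\ge-1$, variation of constants from $x_3=\ell$ gives $\|u_n\|_{L^2}\le C(|u_n(\ell)|+\|f_n\|_{L^2})$. Otherwise, testing with $u_n$ gives $\|u_n\|_{L^2}\le\|f_n\|_{L^2}$. Summing the squares gives $1\le C\eps$.

(c) By the Borel--Cantelli lemma, almost every box satisfies $|\sum_in_i\ell_i^{-2}|\ge c|n|^{-3}$ for all $n\in\mathbb Z^3\setminus\{0\}$. The Neumann eigenvalues $\pi^2\sum_in_i^2\ell_i^{-2}$ are then simple, and those below $C\lambda^2$ are at least $c\lambda^{-6}$ apart. Let $\phi$ be a normalized eigenfunction whose eigenvalue is closest to $\omega^2$. Then
\[
\|u-(u,\phi)\phi\|_{H^1}\le C\lambda^8\|f\|.
\]
The set $\Gamma_0$ contains a rectangle in one face, on which $\phi$ is a product of two cosines with amplitude bounded below. Hence $\|\phi\|_{\Gamma_0}\ge c$, uniformly in $\phi$. The trace theorem gives $|(u,\phi)|\le C\lambda^8\eps$, and so $1\le C\lambda^8\eps$.
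\end{proof}

\end{document}
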